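# Ideal Magnetic Equilibria with Prescribed Topology and Current Sheets in Curved Periodic Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the problem of minimizing the magnetic energy over all area-preserving deformations of a sheared field in a periodic channel whose walls are arbitrary smooth graphs. All minimizing sequences converge strongly to a single equilibrium. It has the prescribed field lines, is smooth away from the neutral lines, and has continuous magnitude and total pressure. Either it is smooth everywhere, or it reverses discontinuously across an open part of a neutral line. When a neutral line is present, the first alternative holds for at most one upper wall for each lower wall. In particular, the ideal Hahm–Kulsrud–Taylor problem has a unique energy-minimizing solution for every nonzero amplitude of the wall perturbation, and this solution carries a current sheet. Whenever a sheet is present, no smooth equilibrium has the prescribed topology, and the magnetic gradient is unbounded along every global smooth viscous relaxation.

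## 1. Introduction

The subject of this paper is the system of magnetohydrostatics in the plane:
$$
\operatorname{div}B=0,\qquad \operatorname{div}(B\otimes B)+\nabla P=0, \tag{1.1}
$$
where $B$ is the magnetic field and $-P$ is the sum of the gas and magnetic pressures. If $B$ is read as a velocity and $P$ as a pressure, (1.1) is the steady incompressible Euler system.

In a perfectly conducting fluid the field is frozen into the flow. Following Kruskal–Kulsrud [15], Arnold [1] and Moffatt [19], one therefore seeks equilibria by minimizing the energy over the volume-preserving deformations of a given field. Parker [20] and Moffatt [19] predicted that the resulting equilibrium generally has tangential discontinuities, called *current sheets*, even when all the data are smooth.

The standard test of this prediction is the *ideal Hahm–Kulsrud–Taylor (HKT) problem* [12, 25]. The field $(y,0)$ fills a flat periodic channel, the walls are given a mirror-symmetric ripple, and one asks for the equilibrium with the original topology. The problem is the prototype for resonant perturbations of confined plasmas.

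We solve this problem for every amplitude. More generally, we treat all smooth walls that are graphs and all shear profiles with simple interior zeros. We prove existence, uniqueness and piecewise smoothness of the relaxed state, and we prove that the predicted current sheet is present.

Three difficulties have to be overcome. First, the current is not prescribed. It is a Lagrange multiplier for infinitely many area constraints, so no bound or sign is available for it or its derivative. Second, stagnation must be excluded away from the neutral lines, and without such bounds the Hopf lemma gives no estimate. Third, the equations degenerate on a neutral line. There the linearized solution makes field lines overlap, however small the ripple is.

Our starting point is the approach of Chen–Huang–Wang–Xiang [5] to nozzle flows with large vorticity. They observed that the pressure and the flow angle obey maximum principles in which the vorticity does not appear. They combined this with Lagrangian coordinates, and obtained vortex sheets as limits of smooth flows. We apply this scheme after removing the reversal of the field, which affects neither (1.1) nor the energy. The area constraints then take over the role of the inlet data in [5]. They give a $W^{1,2}$ bound for the logarithm of the horizontal component, and this bound, together with the maximum principle for the pressure, excludes stagnation. To detect the sheet, we show that a neutral line without one is a smooth free boundary, and we then use unique continuation.

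Earlier work on the ideal HKT problem is formal or numerical. The boundary-layer method of Rosenbluth–Dagazian–Rutherford [22] was applied to resonant slabs by Boozer–Pomphrey [3] and Zhou–Huang–Reiman–Qin–Bhattacharjee [25]. Whether the rotational transform of that solution is continuous was debated in [17, 25]. Computations showing a sheet are reported in [14, 24], and Pfefferlé–Noakes–Zhou [21] found an order-by-order obstruction to smooth symmetric deformations.

On the rigorous side, Laurence–Stredulinsky [16] studied planar minimizers in weak classes of prescribed topology. Constantin–Drivas–Ginsberg [7] continued stable non-vanishing shear flows to nearby channels. Drivas–Ginsberg [8] and Drivas–Ginsberg–Nualart [9] proved that stable stagnating solutions of $\Delta\psi=F(\psi)$ have islands in symmetric, respectively generic, curved channels; see also [10] for the rigidity of laminar flows. These last results obstruct smooth laminar equilibria but do not identify what replaces them. For relaxation dynamics see [2, 6], and for a modified energy see [4]. We know of no earlier proof of the existence of the HKT equilibrium or of its current sheet.

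The paper is arranged as follows. §2 states the problem and Theorems 2.1–2.4. In §3 we pass to Lagrangian coordinates and derive the basic identities. Fields without zeros are treated in §4, and the discontinuous solutions are constructed in §5. The presence of current sheets is proved in §6, and §7 deals with viscous relaxation.

## 2. Mathematical Formulation and Main Results

### 2.1. Formulation of the problem

Let $\mathbb T=\mathbb R/\mathbb Z$, let $w_-<w_+$ be smooth functions on $\mathbb T$, and set
$$
\Omega=\{(x,y)\in\mathbb T\times\mathbb R:\ w_-(x)<y<w_+(x)\}.
$$
Put $a_\pm=\int_{\mathbb T}w_\pm\,dx$ and $J=[a_-,a_+]$. The flat channel $Q=\mathbb T\times J$ has the same area as $\Omega$. It carries the reference field $(b(a),0)$. Throughout the paper we assume that $b\in C^\infty(J)$, that $b(a_\pm)\ne0$, and that the zeros $a_1<\dots<a_N$ of $b$ are simple. The case $N=0$ is allowed.

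Let $X:Q\to\overline\Omega$ be a smooth diffeomorphism that preserves area and orientation and maps $\{a=a_\pm\}$ onto the graph of $w_\pm$. The push-forward of the reference field by $X$ is called an *admissible field*. The second component $A$ of $X^{-1}$ is called its *label*. With $\nabla^\perp=(\partial_y,-\partial_x)$, we have
$$
B=b(A)\nabla^\perp A,\qquad \int_\Omega g(A)\,dx\,dy=\int_Jg\,da\quad\text{for all }g\in C(J). \tag{2.1}
$$

**Problem 2.1($b$).** Minimize $E(B)=\frac12\int_\Omega|B|^2$ over the admissible fields. If the infimum is not attained, identify the limits of the minimizing sequences and their singularities.

The ideal HKT problem is the case
$$
b(a)=a,\qquad w_\pm(x)=\pm(d-\delta\cos2\pi x),\qquad 0<|\delta|<d. \tag{2.2}
$$
The constant out-of-plane field in [12] only adds a constant to the energy.

### 2.2. Weak solutions and jump conditions

**Definition 2.1.** A bounded field $B$ with zero normal trace on $\partial\Omega$ is an *equilibrium* if (1.1) holds in distributions for some bounded $P$.

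Suppose that $B$ and $P$ have continuous one-sided limits along a $C^1$ arc tangent to $B$. The only jump condition imposed by (1.1) is then $[P]=0$. The arc is a *current sheet* if $[B]\neq0$ at each of its points.

### 2.3. Main theorems

**Theorem 2.1 (Smooth equilibria).** *If $N=0$, then $E$ has exactly one minimizer among the admissible fields, and it is a smooth equilibrium.*

**Theorem 2.2 (Equilibria with neutral lines).** *For any $N\ge0$ there is $h\in C(Q)$, strictly increasing in $a$, with*
$$
h(\cdot,a_\pm)=w_\pm,\qquad \int_{\mathbb T}h(x,a)\,dx=a. \tag{2.3}
$$
*It satisfies $|h_x|\le\max_\pm\|w_\pm'\|_\infty$, and it is smooth with $h_a>0$ wherever $b(a)\ne0$. Define $A$ by $A(x,h(x,a))=a$, and let $B_*=b(A)\nabla^\perp A$ off the neutral lines $\Gamma_j=\{A=a_j\}$. Then:*

(i) *Every minimizing sequence for Problem 2.1($b$) converges to $B_*$ strongly in $L^2(\Omega)$.*

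(ii) *$B_*$ is an equilibrium. Both $P$ and $u=\operatorname{sgn}(b(A))B_*$ extend continuously to $\overline\Omega$.*

(iii) *The set $\Sigma_j=\{z\in\Gamma_j:u(z)\ne0\}$ is a proper open subset of $\Gamma_j$. Each of its components is a current sheet, on whose two sides $B_*$ has the limits $u$ and $-u$.*

**Theorem 2.3 (Presence of current sheets).** *Let $N\ge1$.*

(i) *If all $\Sigma_j$ are empty, then $B_*$ is admissible, and in particular smooth on $\overline\Omega$.*

(ii) *Given $J$, $b$ and $w_-$, there is at most one upper wall $w_+$ for which all $\Sigma_j$ are empty.*

(iii) *Suppose that the walls are not both flat. Then some $\Sigma_j$ is nonempty in each of the following cases: $b$ is odd and $w_-=-w_+$; one wall is flat; $N\ge2$.*

*In particular, the solution of the HKT problem (2.2) has a current sheet on $\{y=0\}$ for every $0<|\delta|<d$.*

The relaxation process proposed in [19] is governed by the viscous non-resistive system
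$$
\begin{cases}
\partial_tv+v\cdot\nabla v-\mu\Delta v=\operatorname{div}(B\otimes B)+\nabla P,\\
\partial_tB+v\cdot\nabla B=B\cdot\nabla v,\\
\operatorname{div}v=0,\qquad v|_{\partial\Omega}=0,
\end{cases}\qquad \mu>0. \tag{2.4}
$$

**Theorem 2.4 (Loss of smoothness).** *Suppose that some $\Sigma_j$ is nonempty. Then no admissible field is an equilibrium. Moreover, every smooth solution of (2.4) on $\overline\Omega\times[0,\infty)$ with admissible initial field satisfies*
$$
\limsup_{t\to\infty}\|\nabla B(t)\|_{L^\infty}=\infty .
$$

**Remark 2.1.** No smallness or stability assumption is made. By (2.3), the field line $\{A=a\}$ of $B_*$ has period $1/|b(a)|$. Thus the rotational transform is the prescribed continuous one, although $B_*$ jumps. This confirms the conclusion of [25]. The fact that $u$ vanishes somewhere on $\Gamma_j$ was predicted in [3, 25].

**Remark 2.2.** The exception in Theorem 2.3(ii) cannot be removed, even for curved walls. Smooth equilibria with a curved neutral line are produced in thin channels by the Cauchy–Kovalevskaya theorem; see [9], where the scarcity of such channels is also explained by counting Cauchy data.

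**Remark 2.3.** We do not claim that the solutions of (2.4) converge to $B_*$. By Theorem 2.2(i), they do so exactly when their magnetic energy tends to the infimum.

## 3. Mathematical Reformulation and Preliminary Results

### 3.1. Lagrangian coordinates

Let $h\in C^\infty(Q)$ satisfy (2.3) and $h_a>0$. Then the function $A$ given by $A(x,h(x,a))=a$ is a label. Indeed,
$$
(x,h(x,a))\longmapsto\Big(\int_0^xh_a(x',a)\,dx',\ a\Big)
$$
is an area-preserving diffeomorphism of $\overline\Omega$ onto $Q$.

We use $(x,a)$ as coordinates on $\Omega$ and denote a scalar by the same letter in both systems. The subscripts $x,a$ and the gradient $D=(\partial_x,\partial_a)$ refer to these coordinates. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ refer to $(x,y)$.

We first replace $b$ by a smooth function $f>0$.

**Problem 3.1($f$).** Find $h\in C^\infty(Q)$ with $h_a>0$ and (2.3), and $H\in C^\infty(J)$, such that $U=\frac f{h_a}(1,h_x)$ satisfies
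$$
P=H(a)-\tfrac12|U|^2,\qquad P_a+f\,(U_2)_x=0. \tag{3.1}
$$

The first relation, which defines $P$, is Bernoulli's law for the field $u(x,y)=U(x,A)=f(A)\nabla^\perp A$. The second is the vertical momentum equation. Since $u_1>0$, together they are equivalent to (1.1) for $u$. By (3.1), $\int P\,dx$ does not depend on $a$. We normalize $H$ so that
$$
\int_{\mathbb T}P(x,a)\,dx=0. \tag{3.2}
$$

With $V=h_x$, differentiation of (3.1) gives
$$
(-P_a,P_x)=f^2\,\mathsf M\,DV,\qquad
\mathsf M=\begin{pmatrix}h_a^{-1}&-Vh_a^{-2}\\-Vh_a^{-2}&(1+V^2)h_a^{-3}\end{pmatrix}>0. \tag{3.3}
$$
In particular $D\cdot(f^2\mathsf MDV)=0$.

The matrix $f^2\mathsf M$ is the Hessian at $\xi=Dh$ of $L(a,\xi)=f^2(1+\xi_1^2)/(2\xi_2)$, which is strictly convex on $\{\xi_2>0\}$. In terms of $L$, (3.1) reads
$$
D\cdot L_\xi(a,Dh)=-H'(a). \tag{3.4}
$$

### 3.2. An energy identity

The next lemma is a calibration argument of Weierstrass–Hilbert type. The competitors need not have graphs as field lines.

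**Lemma 3.1.** *Let $f,H\in C(J)$ and $U,P\in C(Q)$ satisfy (3.1) in distributions. Then*
$$
\frac12\int_\Omega|f(\tilde A)\nabla^\perp\tilde A|^2-\frac12\int_\Omega\big|f(\tilde A)\nabla^\perp\tilde A-U(x,\tilde A)\big|^2
$$
*has the same value for all labels $\tilde A$.*

*Proof.* By (3.1) and (2.1), the expression equals
$$
\int_\Omega\big(f(\tilde A)\nabla^\perp\tilde A\cdot U(x,\tilde A)+P(x,\tilde A)\big)-\int_JH .
$$
Let $S(x,a)=\int_{a_-}^afU\,da'$. Then $(S_2)_x=P(x,a_-)-P(x,a)$, so the first integrand is
$$
\frac{d}{dy}S_1(x,\tilde A)-\frac d{dx}S_2(x,\tilde A)+P(x,a_-).
$$
Its integral depends only on the boundary values of $\tilde A$. ∎

Taking $\tilde A=A$, we see that a solution of Problem 3.1($f$) minimizes $\int|f(\tilde A)\nabla\tilde A|^2$ over all labels.

### 3.3. The pressure and the field angle

Write $u=q(\cos\theta,\sin\theta)$ with $|\theta|<\pi/2$, so that $V=\tan\theta$. Let the subscripts $s$ and $n$ denote derivatives along $(\cos\theta,\sin\theta)$ and $(-\sin\theta,\cos\theta)$. Then (1.1) becomes
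$$
q_s=-q\theta_n,\qquad P_s=q^2\theta_n,\qquad P_n=-q^2\theta_s. \tag{3.5}
$$
Thus $\nabla P=q^2\nabla^\perp\theta$, and
$$
\operatorname{div}(q^2\nabla\theta)=0,\qquad\operatorname{div}(q^{-2}\nabla P)=0. \tag{3.6}
$$
These are the incompressible versions of the equations in [5, §5.4]. The first is also central in Hamel–Nadirashvili [13].

Let $\psi=\int_{a_-}^Af$, so that $u=\nabla^\perp\psi$. Since $u\cdot\nabla u=\nabla(q^2/2)-\Delta\psi\,\nabla\psi$, we have
$$
\Delta\psi=F(A),\qquad F=H'/f,\qquad q_n=F+q\theta_s. \tag{3.7}
$$
On the field line $\{A=a\}$, define
$$
I(a)=\oint q\,ds,\qquad G(a)=\max q,\qquad m(a)=\min P=H-\tfrac12G^2 .
$$
The divergence theorem and (2.1) give $I'=F$. Together with $\int h_a\,dx=1$, this yields
$$
H'=fI',\qquad \oint\frac{ds}q=\int_{\mathbb T}\frac{dx}{u_1}=\frac1f,\qquad G\ge f. \tag{3.8}
$$

The following estimate is proved by an argument of $P$-function type.

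**Lemma 3.2.** *Let $K$ be the maximum of the absolute curvature of the walls. Then $|m'|\le KfG$ a.e. on $J$.*

*Proof.* Let a dot denote $d/d\psi=f^{-1}d/da$. The function $m$ is semiconcave, being a minimum of uniformly smooth functions. Take an interior level at which $m$ is twice differentiable, and a point of that level where $P=m$.

The function $P-m(A)$ has a minimum at this point. Hence, at this point, $q=G$, $\nabla P=\dot m\nabla\psi$ and $\Delta P\ge\ddot mG^2+\dot mF$. By (3.5) and (3.7), $q\theta_s=-\dot m$ and $q_n=F-\dot m$. Then (3.6) gives $\Delta P=2\dot m(F-\dot m)$. Since $G\dot G=F-\dot m$, we obtain
$$
\frac d{d\psi}\Big(\frac{\dot m}G\Big)=\frac{\ddot mG^2-\dot m(F-\dot m)}{G^3}\le-\frac{\dot m^2}{G^3}\le0 .
$$
The singular part of $\ddot m$ is nonpositive and $G$ is Lipschitz, so $\dot m/G$ is nonincreasing.

At an endpoint of $J$, the one-sided derivative $\dot m$ equals $P_n/q=-G\theta_s$ at some minimum point of $P$ on the wall. Both endpoint values of $\dot m/G$ therefore lie in $[-K,K]$. ∎

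We shall use two standard facts from planar elliptic theory.

- *The Courant–Lebesgue lemma.* A bounded family in $W^{1,2}$ of continuous functions that obey the maximum and minimum principles on all discs is locally equicontinuous.
- *Meyers' estimate* [18]. For a uniformly elliptic equation in divergence form, there is $p>2$ such that the $W^{1,p}$ norm of a solution is locally controlled by its supremum. The same holds up to a smooth boundary with smooth Dirichlet data.

## 4. Existence of Equilibria without Neutral Lines

Set $\theta_B=\max_\pm\|\arctan w_\pm'\|_\infty<\pi/2$.

**Theorem 4.1.** *Problem 3.1($f$) has a solution. Every solution satisfies*
$$
|\theta|\le\theta_B,\qquad q+|P|+|H|+\int_\Omega q^2|\nabla\theta|^2\le C. \tag{4.1}
$$
*Here $C$ depends only on the walls, on $\|f\|_{C^1}$, and on a positive lower bound for $f$ on some fixed subinterval $J_0$.*

*Let $J_3\Subset J_1$ be relatively open intervals in $J$. Then $1/q$ and all derivatives of $h$ and $H$ are bounded on $\mathbb T\times J_3$. The bounds depend only on the preceding data, the two intervals, $\inf_{J_1}f$, and the derivatives of $f$ on $J_1$.*

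*Proof.* There are five steps. The first four give the estimates.

**Step 1: Upper bounds.** The bound on $\theta$ is the maximum principle for (3.6). It implies that the field lines have bounded length, so $I\le CG$.

The function that is affine in $a$ and equals $w_\pm$ at $a_\pm$ satisfies (2.3). Comparing with its label in Lemma 3.1 gives $\int q^2\le C$. Let $\theta_0$ be a fixed smooth extension of the wall angles. By (3.6),
$$
\int q^2|\nabla\theta|^2\le\int q^2|\nabla\theta_0|^2\le C.
$$
By (3.5) and the coarea formula,
$$
4\int_Jf\oint\big((\sqrt q)_s\big)^2ds\,da=\int_\Omega q_s^2\le C .
$$
So $\sqrt q$ has bounded oscillation on some level $a\in J_0$. By (3.8), $\min q\le Cf$ on that level. Hence $G(a)\le C$ for this $a$.

Now let $Z=\frac12G^2-fI=H-m-fI$. By (3.8) and Lemma 3.2,
$$
|Z'|=|m'+f'I|\le CG\le C\sqrt{1+Z_+}\,.
$$
The last inequality follows from $\frac12G^2\le Z+CG$. Thus $Z_+$ and $G$ are bounded on all of $J$. Finally, (3.2) gives $|P|\le G^2/2$. This proves (4.1).

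**Step 2: A logarithmic estimate.** Choose $J_3\Subset J_2\Subset J_1$. We may assume that the three intervals contain the same endpoints of $J$. Let $\eta=\eta(A)$ be a cut-off supported in $J_1$ and equal to $1$ on $J_2$. Set
$$
\ell=\log u_1,\qquad \zeta=1-u_1/f,\qquad \Omega'=\{A\in J_2\}.
$$
Differentiating $\Delta\psi=F(A)$ in $y$ shows that $\Delta\ell+|\nabla\ell|^2$ is a function of $A$. On the other hand, $\zeta\,dx\,dy=(h_a-1)\,dx\,da$. By (2.3), $\zeta$ is therefore orthogonal to every function of $A$. So the unknown current disappears when we multiply by $\eta^2\zeta$ and integrate:
$$
\int_\Omega\eta^2|\nabla\ell|^2=\int_\Omega\Big(2\eta\eta'\zeta+\frac{\eta^2u_1f'}{f^2}\Big)\nabla A\cdot\nabla\ell-\int_{\partial\Omega}\eta^2\zeta\,\partial_\nu\ell\,ds. \tag{4.2}
$$
Since $|\nabla A|=q/f\le C$ on the support of $\eta$, the first term on the right is at most $C\|\eta\nabla\ell\|_2$.

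On a wall, (3.5) and (3.7) give $\ell_n=F/q+\theta_s+\tan\theta\,q_s/q$. By (3.8), $\oint\zeta\,ds/q=0$, so $F$ disappears again. Integrating by parts along the wall,
$$
\oint\zeta\,\ell_n\,ds=\oint\Big(\zeta\theta_s-(\tan\theta)_s\log q+(\sin\theta)_s\frac qf\Big)ds .
$$
As $\theta$ is prescribed on the wall, this is bounded by $C+C\oint|\ell|\,ds$.

The domain $\Omega'$ lies between two uniformly Lipschitz graphs. They are a definite distance apart because $h_a=f/u_1\ge c$. Moreover, $u_1\le C$ and $\int_{\Omega'}u_1=\int_{J_2}f\ge c$. Hence $|\ell|\le C$ on a subset of $\Omega'$ of definite measure. The Poincaré and trace inequalities now bound the boundary term in (4.2) by $C+C\|\nabla\ell\|_{L^2(\Omega')}$. We conclude that
$$
\|\ell\|_{W^{1,2}(\Omega')}\le C. \tag{4.3}
$$
By (3.7), $|F(A)|\le q|\nabla\ell|+Cq|\nabla\theta|$. Thus $\|F\|_{L^2(J_2)}\le C$, and
$$
\|H\|_{C^{1/2}(J_2)}\le C. \tag{4.4}
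$$

**Step 3: Absence of stagnation.** Suppose that $A(z_0)\in J_3$ and that $\epsilon=q(z_0)$ is small. Put $r=\epsilon^4$, and let $\mathbb D_r$ be the closed disc of radius $r$ about $z_0$. Let $\mathcal C$ be the component containing $z_0$ of
$$
\{P>P(z_0)-\epsilon^2\}\cap\mathbb D_r\cap\overline\Omega .
$$
By (4.4) and Bernoulli's law, $q^2\le C\epsilon^2$ on $\mathcal C$.

We claim that $\mathcal C$ reaches $\partial\mathbb D_r$. Away from the walls this is the maximum principle for $P$. In general, suppose that the claim fails. Then $g=(P-P(z_0)+\epsilon^2)\mathbf 1_{\mathcal C}$ is Lipschitz on $\overline\Omega$. For $\lambda\ge0$, set $g_\lambda=(g-\lambda)_+$ and $S_\lambda=\{g>\lambda\}$.

On the walls, $|P_n|\le Kq^2$. Testing the equation for $P$ with $g_\lambda$ therefore gives
$$
\|\nabla g_\lambda\|_2^2\le C\epsilon^2\int_{\partial\Omega}g_\lambda\,ds\le C\epsilon^2\|\nabla g_\lambda\|_1 .
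$$
Hence $\|\nabla g_\lambda\|_1\le C\epsilon^2|S_\lambda|$. By the Sobolev inequality, $Y(\lambda)=\int g_\lambda$ satisfies
$$
Y\le C\epsilon^2|S_\lambda|^{3/2}=C\epsilon^2(-Y')^{3/2}.
$$
Integration yields $\max g\le C\epsilon^2|S_0|^{1/2}\le C\epsilon^2r$. For small $\epsilon$ this contradicts $g(z_0)=\epsilon^2$, and the claim follows.

Thus every circle about $z_0$ of radius less than $r$ contains a point where $\ell\le\log(C\epsilon)$. Extend $\ell$ across $\partial\Omega'$ by reflection. By (4.3), $\ell$ has oscillation at most $C$ on some circle of radius between $r/2$ and $r$. Again by (4.3), its mean on that circle is at least $-C\sqrt{\log(1/r)}$. Therefore
$$
\log(1/\epsilon)\le C+C\sqrt{\log(1/\epsilon)},
$$
and so $\epsilon\ge c$.

**Step 4: Higher regularity.** Apply Steps 2–3 on an interval slightly larger than $J_3$. There $c\le h_a\le C$, so (3.3) is uniformly elliptic. Since $V=w_\pm'$ on the walls, Meyers' estimate bounds $V$ in $W^{1,p}$. By (3.3) the same is true of $P$. Now (4.4) and the formula
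$$
h_a=f\sqrt{\frac{1+V^2}{2(H-P)}} \tag{4.5}
$$
bound $Dh$ in $C^\beta$ for some $\beta>0$.

Suppose that $Dh$ is bounded in $C^{k,\beta}$. The Schauder estimates and (3.3) bound $V$ and $P$ in $C^{k+1,\beta}$. Differentiating $\int h_a\,dx=1$ gives
$$
H'\int_{\mathbb T}\frac{h_a}{q^2}\,dx=\int_{\mathbb T}h_a\Big(\frac{f'}f+\frac{VV_a}{1+V^2}+\frac{P_a}{q^2}\Big)dx .
$$
So $H$, and then $Dh$, are bounded in $C^{k+1,\beta}$. Induction, with slightly shrinking intervals, completes the estimates.

**Step 5: Existence.** We use the continuity method with the walls $a_\pm+t(w_\pm-a_\pm)$, $0\le t\le1$. For $t=0$, the function $h=a$ is a solution. Steps 1–4 with $J_1=J_3=J$ show that the set of $t$ for which a solution exists is closed.

For openness, let $\Pi$ subtract the mean in $x$. Then (3.4) reads $\Pi\,D\cdot L_\xi=0$, with linearization
$$
\varphi\longmapsto\Pi\,D\cdot(f^2\mathsf MD\varphi).
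$$
We claim that, on functions with zero mean in $x$, this is an isomorphism from $W^{k+2,2}\cap W_0^{1,2}$ onto $W^{k,2}$.

The Lax–Milgram theorem gives a unique weak solution. Difference quotients in $x$ give $\varphi_x\in W^{1,2}$. The equation then shows that $f^2\mathsf M_{22}\varphi_a=\varrho+\gamma(a)$ with $\varrho\in W^{1,2}$. The condition $\int\varphi_a\,dx=0$ determines $\gamma$ and shows that $\gamma\in W^{1,2}$. Hence $\varphi\in W^{2,2}$, and higher derivatives follow in the same way.

The implicit function theorem with $k=3$ now yields $C^3$ solutions for nearby $t$. They are smooth by the induction in Step 4. ∎

## 5. Discontinuous Solutions

We now prove Theorems 2.1 and 2.2. Let $h^\varepsilon$ solve Problem 3.1($f_\varepsilon$) with
$$
f_\varepsilon=(b^2+\varepsilon^2)^{1/2},\qquad0<\varepsilon\le1 .
$$
Since $|f_\varepsilon'|\le|b'|$, the estimate (4.1) is uniform in $\varepsilon$. The higher estimates are locally uniform on $\{b\neq0\}$. Put $\Phi(a)=\int_{a_-}^a|b|$, a strictly increasing function.

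**Lemma 5.1.** *Along a sequence $\varepsilon\to0$, the functions $h^\varepsilon$, $A^\varepsilon$, $H^\varepsilon$, $P^\varepsilon$ and $u^\varepsilon$ converge uniformly. The convergence is locally smooth away from the levels $a_j$.*

*Proof.* We pass to subsequences freely. Smooth convergence away from the levels $a_j$, and in particular near the walls, follows from Theorem 4.1.

For $a<a'$, the function $h^\varepsilon(\cdot,a')-h^\varepsilon(\cdot,a)$ is positive, is uniformly Lipschitz, and has mean $a'-a$. It is therefore at most $C\sqrt{a'-a}$, so $h^\varepsilon\to h$ uniformly. The stream functions $\psi^\varepsilon$ are uniformly Lipschitz, so $A^\varepsilon\to A$ uniformly. The limits $h(x,\cdot)$ and $A(x,\cdot)$ are inverse to each other.

By (3.5) and (4.1), $P^\varepsilon$ is bounded in $W^{1,2}(\Omega)$. By (3.6) and the Courant–Lebesgue lemma, it converges uniformly.

By (3.8), $H^\varepsilon-f_\varepsilon I^\varepsilon$ is uniformly Lipschitz. Also, $0\le f_\varepsilon I^\varepsilon\le Cf_\varepsilon$, which is small near each $a_j$. Hence $H^\varepsilon$ converges uniformly. By Bernoulli's law, $q^\varepsilon$ converges uniformly to a continuous function $q$.

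Near an interior point where $q>0$, the equation for $\theta^\varepsilon$ is uniformly elliptic. So $\theta^\varepsilon$ is uniformly Hölder continuous there. Near a zero of $q$, the fields $u^\varepsilon$ are uniformly small. Thus $u^\varepsilon$ converges uniformly. ∎

**Proof of Theorem 2.2.** The proof has three steps.

1. The stated properties of $h$ follow from Lemma 5.1 and Theorem 4.1. The admissible fields
$$
B^\varepsilon=b(A^\varepsilon)\nabla^\perp A^\varepsilon=(b/f_\varepsilon)(A^\varepsilon)\,u^\varepsilon
$$
converge boundedly and a.e. to $B_*=\operatorname{sgn}(b(A))u$. So $B_*$ is divergence free and tangent to the walls. The pair $(u,P)$ solves (1.1), and $B_*\otimes B_*=u\otimes u$ a.e. This proves (ii).

2. Near a point of $\Sigma_j$, the slopes $h_x^\varepsilon(\cdot,a_j)$ converge uniformly to $u_2/u_1$. So $\Gamma_j$ is $C^1$ there and tangent to $u$. Since $b$ changes sign at $a_j$, the one-sided limits of $B_*$ are $u$ and $-u$.

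   If $\Sigma_j=\Gamma_j$, then $u_1\ge c$ near $\Gamma_j$. This contradicts $\int dx/u_1=1/|b(a)|\to\infty$ as $a\to a_j$. This proves (iii).

3. The limit $U(x,a)=u(x,h(x,a))$ satisfies (3.1) with $f=|b|$. We evaluate the constant in Lemma 3.1 on the labels $A^\varepsilon$ and let $\varepsilon\to0$. For every admissible $\tilde B$ with label $\tilde A$, this gives
$$
E(\tilde B)-E(B_*)=\frac12\int_\Omega\big|\nabla^\perp\Phi(\tilde A)-U(x,\tilde A)\big|^2. \tag{5.1}
$$
Since $E(B^\varepsilon)\to E(B_*)$, the infimum of $E$ is $E(B_*)$.

   Let $B_k$ be a minimizing sequence with labels $A_k$. The functions $\Phi(A_k)$ are bounded in $W^{1,2}$, so $A_k\to\hat A$ a.e. along a subsequence. By (5.1),
$$
\nabla^\perp\Phi(A_k)\to\nabla^\perp\Phi(\hat A)=U(x,\hat A)\quad\text{in }L^2 .
$$
The limit keeps the boundary values $a_\pm$. By (2.1), each of its level sets has measure zero.

   Since $U_1\ge0$, on almost every vertical segment $\hat A$ is continuous and nondecreasing, and it takes each value $a_j$ exactly once. At all other points of the segment, $\partial_y\hat A=1/h_a(x,\hat A)$. Hence $h(x,\hat A(x,y))=y$, that is, $\hat A=A$. It follows that
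$$
B_k=\operatorname{sgn}(b(A_k))\nabla^\perp\Phi(A_k)\to B_*\quad\text{in }L^2.
$$
The limit does not depend on the subsequence, so (i) holds. ∎

The argument also shows that $A$, and hence $h$, is uniquely determined by the data.

**Proof of Theorem 2.1.** If $N=0$, then $h$ is smooth with $h_a>0$ on $Q$. So $B_*$ is admissible by §3.1. It is the only minimizer by Theorem 2.2(i). ∎

## 6. Formation of Current Sheets

In §§6.1–6.2 we assume that $\Sigma_j=\emptyset$ for some $j$, and we prove that $h$ is smooth across $a_j$. After a vertical translation we may take $a_j=0$. We put $f=|b|$ and consider only small $|a|$. The identities of §3 hold for $a\ne0$, and Lemma 3.2 passes to the limit.

### 6.1. Non-degeneracy near a neutral line without a sheet

On $\Gamma_j$ we have $q=0$, so $P=H(0)$ there. By (3.2), $H(0)=m(0)=0$.

Let $G^*(a)$ be the maximum of $G$ between $0$ and $a$. By (3.8), $H=fI-\int_0^af'I$, so $|H|\le C|a|G^*$. By Lemma 3.2, $|m|\le Ca^2G^*$. Since $G^2=2(H-m)$, we get $G^*\le C|a|$. Using also $G\ge f$ and (3.2), we find
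$$
q\le C|a|,\qquad ca^2\le H\le Ca^2,\qquad P\ge-C|a|^3,\qquad\int_{\mathbb T}P_+(x,a)\,dx\le C|a|^3. \tag{6.1}
$$
In particular, $|\nabla A|\le C$ and $h_a\ge c$.

We still need a lower bound for $q$. For small $\alpha>0$, let $\Omega_\alpha=\{\alpha/2<A<2\alpha\}$. Choose $c_0$ and $C_0$, independent of $\alpha$, so that with $\lambda=c_0\alpha^2$ we have
$$
H\ge2\lambda,\qquad g_\alpha:=\min(P,\lambda)+C_0\alpha^3\ge0\qquad\text{in }\Omega_\alpha .
$$
Where $P<\lambda$, we have $q^2>2\lambda$. Hence (3.6) gives
$$
\operatorname{div}(\sigma\nabla g_\alpha)\le0\quad\text{in }\Omega_\alpha,\qquad \sigma=\frac{\lambda}{\max(q^2,2\lambda)}\in[c,\tfrac12]. \tag{6.2}
$$
This inequality is uniformly elliptic, independently of $\alpha$. The same construction applies below $\Gamma_j$.

**Lemma 6.1.** *We have $c|a|\le|h(x,a)-h(x,0)|\le C|a|$.*

*Proof.* The lower bound follows from $h_a\ge c$.

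For the upper bound, fix $x_0$. Since the field lines are uniformly Lipschitz, $\Omega_\alpha$ contains a disc $\mathbb D_{4\rho}$ with
$$
\rho=c\,\big(h(x_0,2\alpha)-h(x_0,\alpha/2)\big).
$$
Integrating vertically over the concentric disc $\mathbb D_\rho$ gives $\int_{\mathbb D_\rho}u_1\le C\rho\alpha^2$. Since $u_1\ge c\alpha$ where $P<\lambda$, we obtain $|\mathbb D_\rho\cap\{P<\lambda\}|\le C\rho\alpha$.

So either $\rho\le C\alpha$, or $P\ge\lambda$ on half of $\mathbb D_\rho$. In the second case, (6.2) and the weak Harnack inequality [11, Theorem 8.18] give $P\ge c\alpha^2$ on all of $\mathbb D_\rho$. The field line through the center then satisfies $\int P_+\,dx\ge c\rho\alpha^2$. By (6.1), again $\rho\le C\alpha$.

Summing over a geometric sequence of values of $\alpha$ proves the lemma. ∎

**Lemma 6.2.** *As $a\to0$, $P(x,a)/a^2\to0$ uniformly in $x$. Consequently, $q\ge c|a|$ and $c\le h_a\le C$.*

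*Proof.* Suppose not. By (6.1), and since the two sides are treated alike, we may assume that there are $\kappa>0$ and points $z_k=(x_k,h(x_k,\alpha_k))$ with
$$
\alpha_k\downarrow0,\qquad P(z_k)\ge\kappa\alpha_k^2.
$$
We argue in three steps.

1. Dilate by the factor $1/\alpha_k$ about $(x_k,h(x_k,0))$. Along a subsequence, the dilated neutral lines converge to an entire Lipschitz graph $\Gamma_\infty$. Consider the dilations of the stress tensors
$$
T_k^\pm=\alpha_k^{-2}(u\otimes u+P\,\mathrm{Id})\,\mathbf 1_{\{\pm A>0\}} .
$$
Each is divergence free, because the stress is continuous and vanishes on $\Gamma_j$. By (6.1) they are locally bounded, and their weak-$*$ subsequential limits $T^\pm$ are positive semidefinite.

   A symmetric divergence-free tensor on $\mathbb R^2$ has an Airy potential. Thus $T^\pm$ is the cofactor matrix of $\nabla^2\Lambda^\pm$, where $\Lambda^\pm$ is convex. After subtracting affine functions, $\Lambda^+=0$ below $\Gamma_\infty$ and $\Lambda^-=0$ above it. By convexity, $\Lambda^\pm\ge0$.

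2. We claim that $\Lambda^+>0$ above $\Gamma_\infty$. If $\Lambda^+$ vanished at a point there, convexity would force it to vanish near the point of $\Gamma_\infty$ directly beneath. Taking the trace of $T_k^+$ and using $P\ge-C|a|^3$, we would find that the dilations of $\alpha_k^{-2}q^2\mathbf 1_{\{A>0\}}$ tend to zero in $L^1$ near that point. This is impossible: $q=|\nabla\psi|$, and Lemma 6.1 gives
$$
|\psi-\psi|_{\Gamma_j}|\ge c\operatorname{dist}(\cdot,\Gamma_j)^2 .
$$

   So the closed region below $\Gamma_\infty$ is the zero set of $\Lambda^+$, and it is convex. The same argument with $\Lambda^-$ shows that the region above is convex. Hence $\Gamma_\infty$ is a straight line.

3. A convex function that vanishes on a line is constant on every parallel line. So $\nu\cdot T^+\nu=0$ for the unit normal $\nu$ of $\Gamma_\infty$. Locally we have
$$
\nu\cdot T_k^+\nu\ge\alpha_k^{-2}P\,\mathbf 1_{\{A>0\}}\ge-o(1).
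$$
Hence the dilations of $\alpha_k^{-2}P\,\mathbf 1_{\{A>0\}}$ tend to zero in $L^1_{\rm loc}$.

   A disc of radius $c\alpha_k$ about $z_k$ lies in $\Omega_{\alpha_k}$. On its dilation, the functions $\alpha_k^{-2}g_{\alpha_k}$ are bounded. By (6.2) and the Caccioppoli inequality, they are locally bounded in $W^{1,2}$. They inherit the maximum and minimum principles from $P$, so they are locally equicontinuous. Since they tend to zero in $L^1$, they tend to zero at the center. But their value there is at least $\min(\kappa,c_0)$, a contradiction. ∎

### 6.2. Smoothness across the neutral line

We use the following special case of a theorem of Terracini–Tortone–Vita [23, Theorem 1.1].

> Let $k\ge0$ and $0<\beta<1$. Let $\tilde{\mathsf M}$ be symmetric, uniformly elliptic, and $C^{k,\beta}$ up to $\{a=0\}$. Let $V\in W^{1,2}(a^2dx\,da)$ solve $D\cdot(a^2\tilde{\mathsf M}DV)=0$ weakly in $\{a>0\}$, with test functions that need not vanish at $a=0$. Then $V$ is locally $C^{k+1,\beta}$ up to $\{a=0\}$.

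Set $R=P/b^2$ and $\hat H=H/b^2$. Then (3.1) and (4.5) become
$$
V_a=(h_a)_x,\qquad R_a+\frac{2b'}bR=-\Big(\frac V{h_a}\Big)_x,\qquad h_a=\sqrt{\frac{1+V^2}{2(\hat H-R)}} . \tag{6.3}
$$
By Lemma 6.2, $c\le\hat H-R\le C$.

The constraint $\int h_a\,dx=1$ determines $\hat H(a)$ from $(V,R)(\cdot,a)$. For any two triples that satisfy this constraint and these bounds, the mean value theorem gives
$$
|\hat H_1-\hat H_2|\le C\int_{\mathbb T}\big(|V_1-V_2|+|R_1-R_2|\big)\,dx. \tag{6.4}
$$
By (6.4) and differentiation of the constraint, $\hat H$ and $h_a$ are $C^{k,\beta}$ whenever $V$ and $R$ are.

**Lemma 6.3.** *The functions $h$ and $R$ are smooth across $a=0$, with $h_a>0$ and $R(\cdot,0)=0$. The Taylor series of $(V,R)$ in $a$ at $a=0$ is determined by $b$ and $h(\cdot,0)$.*

*Proof.* In Steps 1 and 2 we work on the side $a>0$. The other side is identical.

1. By (4.1), (3.3) and Lemma 6.2, $V$ belongs to $W^{1,2}(a^2dx\,da)$. It solves $D\cdot(a^2\tilde{\mathsf M}DV)=0$ with the uniformly elliptic matrix $\tilde{\mathsf M}=(b/a)^2\mathsf M$. Cutting off a test function at distance $\epsilon$ from $a=0$ produces an error $O(\epsilon^{1/2})$. So test functions need not vanish at $a=0$.

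   For $\xi\in\mathbb R^3$, the function $V(x,|\xi|)$ therefore solves a uniformly elliptic equation in four variables. Its matrix is $\tilde{\mathsf M}$ in the $x$ and radial directions and the identity in the spherical directions. By the De Giorgi–Nash theorem, $V\in C^\beta$ up to $a=0$. We take $\beta\le1-2/p$, with $p$ from Meyers' estimate.

   Apply Meyers' estimate on squares of side comparable to their distance $a$ from $\{a=0\}$. Since $|DP|\le Ca^2|DV|$, the $C^\beta$ seminorm of $P$ on such a square is at most $Ca^2$. Summing toward $a=0$, where $P=0$, gives $|P|\le Ca^{2+\beta}$. Hence $R\in C^\beta$ with $R(\cdot,0)=0$, and so $Dh\in C^\beta$.

2. Suppose that $Dh\in C^{k,\beta}$. By the quoted theorem, $V\in C^{k+1,\beta}$. Thus $W=\mathsf MDV\in C^{k,\beta}$. By (3.3), $R_x=W_2$ and $R_a=-W_1-2b'P/b^3$. Moreover,
$$
\frac{P(x,a)}{a^3}=-\int_0^1t^2\Big(\frac{b(ta)}{ta}\Big)^2W_1(x,ta)\,dt
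$$
belongs to $C^{k,\beta}$. So $R$, and then $Dh$, belong to $C^{k+1,\beta}$. By induction they are smooth up to $a=0$.

3. Let $V^{(k)}(x)$ and $R^{(k)}(x)$ be the Taylor coefficients in $a$ on either side. We have $V^{(0)}=h_x(\cdot,0)$ and $R^{(0)}=0$. The function $2b'/b-2/a$ is smooth. Comparing the coefficients of $a^k$ in (6.3) therefore expresses $(k+1)V^{(k+1)}$ and $(k+3)R^{(k+1)}$ through the coefficients of order at most $k$. So the series is determined by $b$ and $h(\cdot,0)$. In particular it is the same on both sides, which proves smoothness across $a=0$. ∎

### 6.3. Unique continuation

Call $h\in C^\infty(Q)$ a *regular solution* if $h_a>0$, $\int h\,dx=a$, and (6.3) holds with a smooth $R$ that vanishes at the zeros of $b$. The walls $h(\cdot,a_\pm)$ are not prescribed. The function $h=a$ is a regular solution, with $R=0$.

**Lemma 6.4.** *If two regular solutions $h$ and $\tilde h$ agree on $\mathbb T\times\{a_j\}$ for some zero $a_j$ of $b$, then $h=\tilde h$ on $Q$.*

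*Proof.* Let $Z=(V-\tilde V,R-\tilde R)$. Consider the set of interior levels on which $Z$ vanishes to infinite order. It is closed, and it contains $a_j$ by Step 3 of Lemma 6.3. It suffices to show that it is open, since $V$ determines $h$.

Let $a_*$ belong to this set, and put $t=|a-a_*|$. Subtracting the two copies of (6.3) and using (6.4), we find near $a_*$ that
$$
|Z_a-\mathsf NZ_x|\le C\Big(\frac{|Z|}t+\|Z(\cdot,a)\|_{L^2(\mathbb T)}\Big),\qquad
\mathsf N=\frac1{1+V^2}\begin{pmatrix}h_aV&h_a^3\\-h_a^{-1}&h_aV\end{pmatrix}.
$$
The row $(1,-ih_a^2)$ is a left eigenvector of $\mathsf N$ with eigenvalue $h_a/(V-i)$. In the physical coordinates of $h$, the Cauchy–Riemann operator is $2\bar\partial=\partial_x-h_a^{-1}(V-i)\partial_a$. Hence $\zeta=Z_1-ih_a^2Z_2$ satisfies
$$
|\bar\partial\zeta|\le C\Big(\frac{|\zeta|}t+\|\zeta(\cdot,a)\|_{L^2(\mathbb T)}\Big). \tag{6.5}
$$

We use the classical Carleman inequality
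$$
\int|\bar\partial g|^2e^{2\phi}\ge\frac12\int\Delta\phi\,|g|^2e^{2\phi},
$$
valid for smooth real $\phi$ and compactly supported $g$. Take $\phi=-\tau\log t$. If $t_0$ is small, then $\Delta\phi\ge c\tau/t^2$ for $0<t<2t_0$.

Let $\chi(t)$ equal $1$ for $t\le t_0$ and $0$ for $t\ge2t_0$. Since $\zeta$ vanishes to infinite order at $t=0$, the inequality applies to $g=\chi\zeta$ on each side of $a_*$. Both $\chi$ and the weight depend only on $a$, so (6.5) gives
$$
c\tau\int t^{-2\tau-2}|\chi\zeta|^2\le C\int t^{-2\tau-2}|\chi\zeta|^2+Ct_0^{-2\tau},
$$
with constants independent of $\tau$. Letting $\tau\to\infty$ yields $\zeta=0$ for $t<t_0$. ∎

**Proof of Theorem 2.3.** Suppose that all $\Sigma_j$ are empty. By Lemma 6.3, $h$ is a regular solution. So $B_*$ is admissible by §3.1, which proves (i).

Let $h$ and $\tilde h$ be regular solutions with the same lower wall. Both satisfy (3.4) with $f^2=b^2$. Multiply the difference of the two equations by $h-\tilde h$ and integrate over $\mathbb T\times[a_-,a_1]$. The right side contributes nothing, because $h-\tilde h$ has zero mean in $x$. The boundary terms vanish, because $h=\tilde h$ at $a_-$ and $b(a_1)=0$. Thus
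$$
\iint\big(L_\xi(a,Dh)-L_\xi(a,D\tilde h)\big)\cdot(Dh-D\tilde h)\,dx\,da=0. \tag{6.6}
$$
By strict convexity, $h=\tilde h$ for $a\le a_1$. By Lemma 6.4, $h=\tilde h$ on $Q$. This proves (ii).

For (iii), we assume again that all $\Sigma_j$ are empty, and we show in each case that $h=a$. Both walls are then flat.

If the lower wall is flat, we compare $h$ with $\tilde h=a$ as above. A flat upper wall is treated in the same way.

If $N\ge2$, then (6.6) holds on $\mathbb T\times[a_1,a_2]$ with $\tilde h=a$. So $h=a$ there, and Lemma 6.4 applies.

If $b$ is odd and $w_-=-w_+$, then $\tilde A(x,y)\mapsto-\tilde A(x,-y)$ preserves the class of labels and the energy. By the uniqueness of $A$, we have $h(x,-a)=-h(x,a)$. So $h(\cdot,0)=0$, and Lemma 6.4 gives $h=a$. ∎

## 7. Smooth Equilibria and Viscous Relaxation

Theorem 2.4 concerns equilibria that are not assumed to minimize the energy. The maximum principle for $\theta$ shows that they do.

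**Lemma 7.1.** *Let $B_k$ be admissible fields with $\|\nabla B_k\|_\infty\le M$. If they converge uniformly to an equilibrium $B$, then $B=B_*$.*

*Proof.* The proof has three steps. Here $A$, $h$, $q$ and $\theta$ refer to $B$.

1. We first fix a branch of the angle for an admissible map $X$, by Hopf's secant argument. Lift $X$ to the universal cover. For $\sigma<\sigma'$, the chord $X(\sigma',a)-X(\sigma,a)$ has a unique continuous argument that vanishes when $\sigma'=\sigma+1$. Letting $\sigma'\downarrow\sigma$ defines a smooth periodic angle for the tangent $X_\sigma$.

   This angle equals $\arctan w_\pm'$ on the walls. It is nonpositive at a highest point of each field line and nonnegative at a lowest point. So it vanishes somewhere on each field line. Let $\theta_k$ be this angle for $B_k$.

2. Along a subsequence, the labels $A_k$ converge uniformly to a function $A$ that satisfies the area condition in (2.1). For $b(a)\ne0$, the field line $\{A_k=a\}$ has period $1/|b(a)|$ and length at least $1$. Along it, $\log|B_k|$ changes at rate at most $M$. Hence
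$$
|B_k|\ge|b(a)|\,e^{-M/|b(a)|}\quad\text{on }\{A_k=a\}.
$$
So, locally in $\Omega^\circ=\{b(A)\ne0\}$, the labels converge in $C^1$ and $\nabla A\neq0$. The level sets of $A$ in $\Omega^\circ$ are connected closed curves.

   Along a further subsequence, $\theta_k$ converges in $\Omega^\circ$ to a locally Lipschitz function $\theta$. It vanishes somewhere on each level curve. The pressure is Lipschitz, and $\nabla P=q^2\nabla^\perp\theta$ a.e. in $\Omega^\circ$, where $q=|B|$.

   Near $\{A=a_j\}$, the stream function $\int_{a_j}^Ab$ is $C^{1,1}$ and has one sign. The square of its gradient is therefore bounded by a constant times its absolute value. This gives $q\le C|A-a_j|$ and $|\nabla A|\le C$ there.

   Let $g=\min((\theta-\theta_B)_+,1)$, and let $\eta(A)$ cut off the $\epsilon$-neighborhoods of the zeros of $b$. Test $\operatorname{div}(q^2\nabla\theta)=0$ with $\eta g$. Since $|\nabla P|\le Mq$,
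$$
\int\eta\,q^2|\nabla g|^2\le\int|\nabla P|\,|\nabla\eta|\le C\epsilon .
$$
So $g$ is locally constant in $\Omega^\circ$. As it vanishes somewhere on each level curve, $g=0$. The same argument applies to $-\theta$, and hence $|\theta|\le\theta_B$.

3. The level curves are therefore ordered, uniformly Lipschitz graphs $y=h(x,a)$ with mean $a$. As in Lemma 5.1, $h$ extends continuously to $Q$. Put $U(x,a)=\operatorname{sgn}(b(a))\,B(x,h(x,a))$. Then $U$ and $P$ are continuous on $Q$. They satisfy (3.1) with $f=|b|$ away from the levels $a_j$, and hence in distributions on $Q$.

   Evaluating the constant in Lemma 3.1 on the labels $A_k$ shows that it equals $E(B)$. So every admissible field has energy at least $E(B)=\lim E(B_k)$. Thus $B_k$ is a minimizing sequence, and $B=B_*$ by Theorem 2.2(i). ∎

**Proof of Theorem 2.4.** By assumption, $B_*$ is discontinuous. Lemma 7.1, applied to a constant sequence, shows that no admissible field is an equilibrium.

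Now let $(v,B)$ be a global smooth solution of (2.4). The field is transported by the flow of $v$, so $B(t)$ is admissible for all $t$. The energy identity and the Poincaré inequality give
$$
\sup_t\big(\|v\|_2+\|B\|_2\big)<\infty,\qquad\int_0^\infty\|v\|_{W^{1,2}}^2\,dt<\infty .
$$
Suppose that $\|\nabla B(t)\|_\infty$ is bounded. Then $B(t_k)$ converges uniformly to a Lipschitz field $B_\infty$ along some sequence $t_k\to\infty$. By the second equation of (2.4), $\partial_tB\to0$ in $L^2(t_k,t_k+1;W^{-1,2})$. Hence $B(t_k+\cdot)\to B_\infty$ uniformly on $\overline\Omega\times[0,1]$.

Passing to the limit in the first equation of (2.4), we obtain $\int B_\infty\otimes B_\infty:\nabla\varphi=0$ for all compactly supported divergence-free $\varphi$. By de Rham's theorem, $B_\infty$ is an equilibrium. Lemma 7.1 then gives $B_\infty=B_*$, which contradicts the discontinuity of $B_*$. ∎
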